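\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rC}{\mathrm C}
\newcommand{\ol}{\overline}
\newcommand{\ph}{\varphi}

\title{Type C tropical cluster varieties, sorting, and straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Makhlin's theorem that the tropicalization of a type C cluster variety, with its Gr\"obner fan structure, is the space of axially symmetric phylogenetic trees. One inclusion is obtained by sorting $2n$ power series, the other from a straightening law without minus signs.
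\end{abstract}

\section*{Introduction}

By a theorem of Speyer and Sturmfels~\cite{SS}, the tropicalization of $\Gr(2,n)$ is the space of phylogenetic trees. The affine cone over this Grassmannian is a cluster variety of type A, which raises the question of what happens in the other finite types. For type C, Cox and Makhlin~\cite{CM} proposed an answer, the \textit{space of axially symmetric phylogenetic trees} (\textit{ASPTs}). Makhlin confirmed it in~\cite{Mak25}; see also the extended abstract~\cite{Mak26}. The purpose of this note is to give a simpler proof of that result.

\begin{thmA}[Makhlin; Thm.~\ref{thm:main} and Cor.~\ref{cor:fullrank} below]
Let $\tilde B$ be a full rank extended exchange matrix of type $\rC_{n-1}$. Modulo lineality spaces, the fan $\Trop X(\tilde B)$ is linearly equivalent to the space of ASPTs. For the special coefficients of Fomin and Zelevinsky, the two fans are equal.
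\end{thmA}

The argument of~\cite{SS} does not apply directly in type C, because the initial ideals of maximal cones need not be prime and the quadratic relations are not a tropical basis. In~\cite{Mak25}, the first difficulty is overcome by placing each such initial ideal inside a specially constructed toric ideal. The second is overcome by adding cubic relations and proving a criterion for a tree to be axially symmetric. Each step rests on a long combinatorial analysis of trees. That approach also produces a tropical basis and a classification of toric degenerations, which we do not consider here.

Our proof needs neither step. We order the leaf labels as $1<\dots<n<\ol n<\dots<\ol 1$ and work throughout with the tropical Ptolemy relation for this order. Up to signed permutations, its solutions are exactly the points of the space of ASPTs. Two observations then do the work.
\begin{itemize}
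\item \textit{Sorting.} A point of the cluster variety over a field of power series gives $2n$ series $\pm t_1,\dots,\pm t_n$. Once these are put in decreasing order, the tropicalized point satisfies the Ptolemy relation. Axial symmetry appears because negation reverses the order.
\item \textit{Straightening.} After a rescaling of the coordinates, the Pl\"ucker relations rewrite any monomial as a sum of noncrossing monomials, with no subtraction. For a Ptolemy weight, the top-degree part of this sum is a normal form modulo the initial ideal. It is nonzero and depends only on the tree.
\end{itemize}

Several ingredients are borrowed. The above order, the noncrossing monomial basis and the signed permutation symmetry all appear in~\cite[Section~2]{Mak25}. The basis is obtained there from a toric degeneration and a bracket-matching argument; we reprove its independence by a similar matching applied directly to leading monomials. The link between the Ptolemy relation and planar trees is familiar from the positive tropical Grassmannian of Speyer and Williams~\cite{SW}, and we derive it from the inversion formula for circular splits, see~\cite{BD,CF}. Straightening by uncrossing chords goes back to Kempe, see~\cite{HMSV}. The description of the variety by rank one matrices is in~\cite[\S12.3]{FZ2}; compare also~\cite[Section~7]{AHL}. We prove what we need of all these. The only outside results we rely on are the fundamental theorem of tropical geometry and, for the change of coefficients, standard facts from~\cite{FZ2,FZ4}.

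\section{ASPTs and Ptolemy weights}

Let $n\ge3$, and order the set $N=\{1,\dots,n,\ol 1,\dots,\ol n\}$ by
\[1<\dots<n<\ol n<\dots<\ol 1.\]
With the convention $\ol{\ol i}=i$, the map $a\mapsto\ol a$ reverses this order. Put
\[D=\{(i,j)\mid 1\le i<j\le n\}\sqcup\{(i,\ol j)\mid 1\le i\le j\le n\}.\]
We extend weights $w\in\bR^D$ to all pairs $a\neq b$ in $N$ by $w_{a,b}=w_{b,a}=w_{\ol a,\ol b}$, and do the same for variables $x_{a,b}$ indexed by $D$. The group $W$ of \textit{signed permutations}, i.e., permutations of $N$ commuting with $a\mapsto\ol a$, acts on $\bR^D$ by permuting coordinates.

Take a regular $2n$-gon $P$ with a distinguished longest diagonal $\delta_0$. A \textit{subdivision} is a set $\Theta$ of pairwise noncrossing diagonals, and a \textit{labeling} is a bijection $\ph$ from $N$ to the sides of $P$. Together they define a dual tree $\cT_{\Theta,\ph}$ with leaves labeled by $N$. It has a leaf edge for each side of $P$ and a non-leaf edge for each diagonal in $\Theta$.

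\begin{defn}[\cite{CM,Mak25}]
Suppose that the reflection in $\delta_0$ preserves $\Theta$ and exchanges $\ph(a)$ with $\ph(\ol a)$ for all $a$. Then $\Theta$ and $\ph$ are called \textit{axially symmetric}, and $\cT_{\Theta,\ph}$ is an \textit{ASPT}. Give its edges real lengths that are invariant under the reflection and positive on non-leaf edges. The distances between leaves then form a point of $\bR^D$, and all points obtained in this way form the \textit{cone} of the ASPT. The collection $\Omega$ of these cones is the \textit{space of ASPTs}.
\end{defn}

From now on, we label the sides of $P$ consecutively by $1,\dots,n,\ol n,\dots,\ol 1$, starting at an endpoint of $\delta_0$. For an axially symmetric $\Theta$, let $C_\Theta$ be the cone of the resulting ASPT. As $W$ is transitive on axially symmetric labelings, $\Omega$ consists of the $W$-translates of the cones $C_\Theta$.

\begin{defn}
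We call $w\in\bR^D$ a \textit{Ptolemy weight} if, for all $a<b<c<d$ in $N$,
\begin{equation}\label{eq:ptolemy}
w_{a,c}+w_{b,d}=\max(w_{a,b}+w_{c,d},\;w_{a,d}+w_{b,c}).
\end{equation}
\end{defn}

\begin{prop}\label{prop:trees}
The set of Ptolemy weights is the disjoint union of the cones $C_\Theta$, each of which is open in its linear span. The cone containing a Ptolemy weight is determined by which terms attain the maxima in~\eqref{eq:ptolemy}.
\end{prop}

\begin{proof}
By a \textit{segment} we mean a side or a diagonal of $P$. Segments correspond to partitions of $N$ into two cyclic intervals, where a side separates its own label from the rest. For a real function $\ell$ on segments, let $w_{a,b}$ be the sum of $\ell$ over the segments separating $a$ from $b$, and let $\ell(ab|cd)$ be its sum over those separating $\{a,b\}$ from $\{c,d\}$. If $a,b,c,d$ are in cyclic order, with $a=b$ or $c=d$ allowed, then
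\begin{equation}\label{eq:splits}
w_{a,c}+w_{b,d}-w_{a,b}-w_{c,d}=2\,\ell(ab|cd).
\end{equation}
Indeed, if $\chi$ is the indicator function of one of the two intervals of a segment $\delta$, then the coefficient of $\ell(\delta)$ on the left is $2(\chi_a-\chi_d)(\chi_b-\chi_c)$, and no segment separates $\{a,c\}$ from $\{b,d\}$.

If the intervals of $\delta$ run from $a$ to $b$ and from $c$ to $d$, then $\ell(ab|cd)=\ell(\delta)$. So the linear map $\ell\mapsto w$ is injective. There are as many segments as two-element subsets of $N$, hence it is a bijection onto the functions on such subsets. It therefore identifies the reflection-invariant $\ell$ with $\bR^D$. By definition, $C_\Theta$ corresponds to those invariant $\ell$ which are positive on $\Theta$ and zero on the other diagonals, so it is open in its span.

By~\eqref{eq:splits}, condition~\eqref{eq:ptolemy} reads
\[\min\bigl(\ell(ab|cd),\,\ell(bc|da)\bigr)=0.\]
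Only diagonals contribute to these sums, and for every diagonal $\delta$ the number $\ell(\delta)$ is itself one of the sums. Also, two diagonals cross exactly when, for some $a<b<c<d$, one contributes to the first sum and the other to the second. Thus $w$ is a Ptolemy weight if and only if $\ell$ is nonnegative on diagonals and the diagonals with $\ell(\delta)>0$ form a subdivision $\Theta$, which is then axially symmetric. The terms attaining the maxima in~\eqref{eq:ptolemy} tell us which sums vanish, and so determine $\Theta$.
\end{proof}

\section{The cluster variety and its tropicalization}

By~\cite[Proposition 12.13]{FZ2}, the special cluster algebra $\cA$ of type $\rC_{n-1}$ is the subalgebra of $S=\bC[z_{1,i},z_{2,i}]_{1\le i\le n}$ generated by
\[\Delta_{i,j}=z_{1,i}z_{2,j}-z_{1,j}z_{2,i}\quad(i<j),\qquad
\Delta_{i,\ol j}=z_{1,i}z_{1,j}+z_{2,i}z_{2,j}\quad(i\le j).\]
These are its cluster and frozen variables. Let $X=\Spec\cA$, and let $I\subset R=\bC[x_{a,b}]_{(a,b)\in D}$ be the kernel of $x_{a,b}\mapsto\Delta_{a,b}$.

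A weight $w\in\bR^D$ grades $R$. For $f\ne0$, we write $\deg_w f$ for the largest degree occurring in $f$ and $\init_w f$ for the component of that degree. The initial forms $\init_w f$ with $f\in I$ span the ideal $\init_w I$. A \textit{tropical cone} is the set of all weights that yield a given monomial-free initial ideal, and $\Trop X$ is the collection of tropical cones.

\begin{thm}[\cite{Mak25}]\label{thm:main}
The fans $\Trop X$ and $\Omega$ have the same cones.
\end{thm}

We prepare for the proof by changing coordinates in $S$. Set
\[p_i=-p_{\ol i}=\frac{z_{1,i}-\sqrt{-1}\,z_{2,i}}{\sqrt2},\qquad
q_i=q_{\ol i}=\frac{z_{1,i}+\sqrt{-1}\,z_{2,i}}{\sqrt2},\qquad
[a,b]=p_aq_b-p_bq_a.\]
Then $[a,b]=[\ol b,\ol a]$, and
\begin{equation}\label{eq:brackets}
[i,j]=p_iq_j-p_jq_i=\sqrt{-1}\,\Delta_{i,j},\qquad
[i,\ol j]=p_iq_j+p_jq_i=\Delta_{i,\ol j}.
\end{equation}
Rescaling variables does not change tropical cones, so \textit{from now on we take $I$ to be the kernel of the map $x_{a,b}\mapsto[a,b]$, $a<b$}. The Pl\"ucker identity then gives
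\begin{equation}\label{eq:plucker}
x_{a,c}x_{b,d}-x_{a,b}x_{c,d}-x_{a,d}x_{b,c}\in I\qquad\text{for all }a<b<c<d.
\end{equation}
The three monomials here are distinct, since two pairs sharing exactly one label never index the same variable.

Each $g\in W$ defines an automorphism $p_a\mapsto p_{g(a)}$, $q_a\mapsto q_{g(a)}$ of $S$, which sends $[a,b]$ to $[g(a),g(b)]$. Hence $I$ is preserved by a substitution $x_{a,b}\mapsto\pm x_{g(a),g(b)}$, and $W$ permutes the tropical cones.

\section{Sorting, straightening, and the proof of the main theorem}

Let $K$ be the algebraically closed field of generalized power series in $\tau$ with complex coefficients and well-ordered sets of real exponents. For a nonzero series $s$, let $\deg s$ be minus its lowest exponent. We use the fundamental theorem of tropical geometry in the following form~\cite[Theorems 3.2.3 and 3.2.4]{MS}: if $\init_w I$ is monomial-free, then $I$ has a zero $\xi\in(K^*)^D$ with $\deg\xi_{a,b}=w_{a,b}$ for all $(a,b)\in D$.

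\begin{prop}\label{prop:sort}
If $\init_w I$ is monomial-free, then some $W$-translate of $w$ is a Ptolemy weight.
\end{prop}

\begin{proof}
Take $\xi$ as above. By~\eqref{eq:brackets}, the $n^2$ brackets and the $n^2$ products $p_iq_j$ differ by an invertible linear transformation, which identifies $X$ with the variety of $n\times n$ matrices of rank at most one. Such a matrix is a column times a row, so $\xi$ is obtained by giving the $p_i$ and $q_i$ values in $K$. No $q_i$ vanishes, since $2p_iq_i=\xi_{i,\ol i}$. The series $t_a=p_a/q_a$ are pairwise distinct and satisfy
\[t_{\ol a}=-t_a,\qquad w_{a,b}=\deg(t_a-t_b)+\deg q_a+\deg q_b.\]

Call a nonzero series \textit{positive} if its lowest coefficient has argument in $[0,\pi)$. For $s\neq0$, exactly one of $\pm s$ is positive. If $s$ and $s'$ are positive, then their lowest terms cannot cancel, so $s+s'$ is positive and $\deg(s+s')=\max(\deg s,\deg s')$. In particular, we have ordered the additive group of $K$.

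Sort the $t_a$ into decreasing order. Negation reverses the order on $K$, so the sorting permutation lies in $W$. After applying it, $t_a-t_b$ is positive whenever $a<b$. Given $a<b<c<d$, let $\alpha,\beta,\gamma$ be the degrees of $t_a-t_b$, $t_b-t_c$, $t_c-t_d$. The degrees of the $q$'s cancel from~\eqref{eq:ptolemy}, which becomes
\[\max(\alpha,\beta)+\max(\beta,\gamma)=\max\bigl(\alpha+\gamma,\ \max(\alpha,\beta,\gamma)+\beta\bigr).\]
Both sides equal $\max(\alpha+\beta,\,\alpha+\gamma,\,2\beta,\,\beta+\gamma)$.
\end{proof}

We turn to the opposite inclusion. A monomial in $R$ is \textit{noncrossing} if it is not divisible by any product $x_{a,c}x_{b,d}$ with $a<b<c<d$.

\begin{lemma}[{cf.~\cite[Section 2.2]{Mak25}}]\label{lem:independent}
The noncrossing monomials are linearly independent modulo $I$.
\end{lemma}

\begin{proof}
Order the monomials of $S$ lexicographically, with $z_{1,1}>\dots>z_{1,n}>z_{2,1}>\dots>z_{2,n}$. If we write $\zeta_{\ol i}=z_{1,i}$ and $\zeta_i=z_{2,i}$, then~\eqref{eq:brackets} shows that $[a,b]$ has leading monomial $\zeta_{\ol a}\zeta_b$ for all $a<b$. It suffices to recover a noncrossing monomial $M\ne1$ from the leading monomial $L$ of its image in $S$.

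Among the pairs $b<c$ for which $\zeta_{\ol b}\zeta_c$ divides $L$, choose one with $b$ and $c$ as close as possible in the order on $N$. We claim that $x_{b,c}$ divides $M$. If the two letters $\zeta_{\ol b}$ and $\zeta_c$ come from the same factor of $M$, that factor is $x_{b,c}$. Otherwise they come from two factors which, using $x_{u,v}=x_{\ol v,\ol u}$, we can write as $x_{b,d}$ with $b<d$ and $x_{a,c}$ with $a<c$. Our choice forces $a\le b<c\le d$. As $M$ is noncrossing, $a=b$ or $c=d$, and the claim follows. Now divide by $x_{b,c}$ and repeat.
\end{proof}

\begin{prop}\label{prop:straighten}
For $w\in C_\Theta$, the ideal $\init_w I$ is monomial-free and depends only on $\Theta$.
\end{prop}

\begin{proof}
We define a linear map $\nu\colon R\to R$, independent of $w$. For a noncrossing monomial $M$, put $\nu(M)=M$. For any other monomial, choose a factorization $M=x_{a,c}x_{b,d}M'$ with $a<b<c<d$ and put
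\[\nu(M)=\nu(x_{a,b}x_{c,d}M')+\nu(x_{a,d}x_{b,c}M').\]
To see that the recursion terminates, assign to $x_{a,b}$ the distance between the midpoints of the sides $a$ and $b$ of $P$. The diagonals of a convex quadrilateral are together longer than either pair of opposite sides. So each step decreases the total length of a monomial, and there are finitely many monomials of a given degree.

By~\eqref{eq:plucker}, we have $\nu(f)\equiv f$ modulo $I$, so $\nu(I)=0$ by Lemma~\ref{lem:independent}. The recursion involves no cancellation. Hence $\nu(M)\neq0$, and induction using~\eqref{eq:ptolemy} gives
\begin{equation}\label{eq:degree}
\deg_w\nu(M)=\deg_w M\qquad\text{for every monomial $M$ and every }w\in C_\Theta.
\end{equation}

Let $\nu_w$ be the linear map sending each monomial $M$ to $\init_w\nu(M)$. We claim that
\[\init_w I=\ker\nu_w.\]
For nonzero $f\in I$, equation~\eqref{eq:degree} shows that $\nu_w(\init_w f)$ is the component of degree $\deg_w f$ in $\nu(f)=0$. This gives one inclusion. For the other, $M-\nu_w(M)$ is either zero or the initial form of $M-\nu(M)\in I$. Thus $f-\nu_w(f)\in\init_w I$ for all $f\in R$, which proves the claim.

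Since $\nu_w(M)\ne0$, the ideal $\init_w I$ contains no monomial. Finally, let $M''$ be a monomial occurring in $\nu(M)$. The linear function $w\mapsto\deg_w M-\deg_w M''$ is nonnegative on $C_\Theta$, which is open in its span. It therefore vanishes on all of $C_\Theta$ or nowhere on it. So $\nu_w$ is the same map for all $w\in C_\Theta$.
\end{proof}

\begin{example}
The quadruple $1<2<\ol2<\ol1$ gives $\nu(x_{1,\ol2}^2)=x_{1,2}^2+x_{1,\ol1}x_{2,\ol2}$. If $\Theta$ contains the diagonal separating $\{1,\ol1\}$ from the other labels, then $\nu_w$ keeps only the first summand. So $\init_w I$ contains $x_{1,\ol2}^2-x_{1,2}^2$ but neither of its linear factors, and it is not prime.
\end{example}

It remains to see that the initial ideal changes when $w$ leaves $C_\Theta$.

\begin{lemma}\label{lem:separate}
Let $w\in C_\Theta$ and $w'\in\bR^D$. If $\init_w I$ and $\init_{w'}I$ generate the same ideal in $\bC[x_{a,b}^{\pm1}]_{(a,b)\in D}$, then $w'\in C_\Theta$.
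\end{lemma}

\begin{proof}
This ideal is homogeneous for both gradings, and it is monomial-free by Proposition~\ref{prop:straighten}. Any of its elements with at most three terms is thus homogeneous for both gradings, as otherwise one of its components would be a single term. If $f$ is a trinomial~\eqref{eq:plucker}, this applies to $\init_w f$ and $\init_{w'}f$. Each contains at least two terms of $f$, so they share a term, and therefore they are equal. Hence $w'$ satisfies~\eqref{eq:ptolemy}, with the maxima attained by the same terms as for $w$. Now apply Proposition~\ref{prop:trees}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:straighten} and Lemma~\ref{lem:separate}, each $C_\Theta$ is a tropical cone. Applying $W$, we see that all cones of $\Omega$ are tropical cones. By Propositions~\ref{prop:sort} and~\ref{prop:trees}, every tropical cone meets one of these, and so equals it.
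\end{proof}

\section{Full rank cluster algebras and change of coefficients}

Put $r=n-1$, and let $\tilde B$ be an $(r+m)\times r$ extended exchange matrix of rank $r$ and type $\rC_r$. The algebra $\cA(\tilde B)$ is generated by its cluster variables, its $m$ frozen variables, and the inverses of the latter. Accordingly, $\cA(\tilde B)=R(\tilde B)/I(\tilde B)$, where $R(\tilde B)$ has a polynomial variable for each cluster variable and a Laurent variable for each frozen one. We set $X(\tilde B)=\Spec\cA(\tilde B)$ and define $\Trop X(\tilde B)$ by the initial ideals of $I(\tilde B)$, as before.

We need three standard facts.
\begin{itemize}
\item Inverting the frozen variables of $\cA$ gives $\cA(\tilde B_0)$ for a full rank matrix $\tilde B_0$, see~\cite[Example 12.12]{FZ2}.
\item After mutating and renumbering, which affects neither the algebra nor its set of generators, $\tilde B$ and $\tilde B_0$ have the same top $r\times r$ block $B$. The non-initial cluster variables are then indexed by a finite set $\Gamma$ that does not depend on the coefficients~\cite[Theorems 1.7 and 1.9]{FZ2}.
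\item Let $x_1,\dots,x_{r+m}$ be the initial extended cluster, and let $y_j=\prod_i x_i^{\tilde B_{ij}}$. The cluster variable indexed by $\gamma\in\Gamma$ equals $x^{g_\gamma}F_\gamma(y_1,\dots,y_r)$ for some $g_\gamma\in\bZ^{r+m}$. The polynomial $F_\gamma$ and the first $r$ coordinates of $g_\gamma$ depend only on $B$ and $\gamma$~\cite[Corollary 6.3]{FZ4}.
\end{itemize}
In~\cite{Mak25,Mak26}, the next statement is deduced from the torus quotient of~\cite[Theorem 4.2]{AHL}. We carry out the same reduction in coordinates, in order to keep track of the individual cones.

\begin{cor}\label{cor:fullrank}
The fans $\Trop X(\tilde B)$ and $\Omega$ become linearly equivalent after dividing by their lineality spaces.
\end{cor}

\begin{proof}
The ideal $\init_w I(\tilde B_0)$ is the localization of $\init_w I$ at the frozen variables. By Theorem~\ref{thm:main}, it is monomial-free exactly on the support of $\Omega$ and is constant on each cone. By Lemma~\ref{lem:separate} and its $W$-translates, different cones give different ideals. Thus $\Trop X(\tilde B_0)=\Omega$. It now suffices to show that $\Trop X(\tilde B)$ is the preimage, under a linear surjection, of a collection of sets depending only on $B$.

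Let $x_\gamma\in R(\tilde B)$ be the variable indexed by $\gamma\in\Gamma$, and put $f_\gamma=x^{-g_\gamma}x_\gamma$. Since $\tilde B$ has full rank, the Laurent monomials $y_j$ and $f_\gamma$ are algebraically independent. Recording their $w$-degrees therefore defines a linear surjection $w\mapsto\pi(w)\in\bR^r\times\bR^\Gamma$. Let $J$ be the ideal of $U=\bC[y_j^{\pm1}][f_\gamma]$ generated by the elements $f_\gamma-F_\gamma(y)$. After inverting $x_1,\dots,x_r$, the ring $R(\tilde B)$ becomes $\bigoplus_h x^hU$ and the prime ideal $I(\tilde B)$ becomes $\bigoplus_h x^hJ$. Here $h$ runs over any set of representatives of $\bZ^{r+m}/\tilde B\bZ^r$.

Write $h^\circ$ for the first $r$ coordinates of $h$. For a monomial $y^vf^k\in U$, the product $x^hy^vf^k$ lies in $R(\tilde B)$ if and only if
\[h^\circ+Bv-\sum_\gamma k_\gamma g_\gamma^\circ\in\bZ_{\ge0}^r.\]
Let $J_{h^\circ}$ be the space of elements of $J$ whose monomials all satisfy this condition. It depends only on $B$ and $h^\circ$. Different cosets involve disjoint sets of monomials, so
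\[I(\tilde B)=\bigoplus_h x^hJ_{h^\circ}\qquad\text{and}\qquad
\init_w I(\tilde B)=\bigoplus_h x^h\init_{\pi(w)}J_{h^\circ},\]
where the initial space of a vector space is the span of its initial forms. Any $h\in\bZ^{r+m}$ may serve as a representative. Hence $\init_w I(\tilde B)$ determines and is determined by the family $(\init_{\pi(w)}J_e)_{e\in\bZ^r}$, and it is monomial-free exactly when all members of this family are. The family depends only on $B$ and $\pi(w)$, as required.
\end{proof}

\end{document}
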